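\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{exs}[thm]{Examples}
\newtheorem{notat}[thm]{Notation}
\newcommand{\G}{{\mathcal G}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Sy}{{\mathcal S}}
\newcommand{\Sd}{{\mathcal S}^{\mathrm{del}}}
\newcommand{\Sl}{{\mathcal S}^{\mathrm{lk}}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\sw}{\trianglelefteq}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ini}{in}

\title{Gr\"obner bases via linkage beyond ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

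\begin{document}

\begin{abstract}
Gorla, Migliore and Nagel showed that the minors or pfaffians of mixed size in a ladder are a Gr\"obner basis whose initial complex is vertex decomposable. We remove the ladder hypothesis. We determine all the families of submatrices of a generic matrix whose minors are a diagonal Gr\"obner basis for every choice of sizes. We solve the same problem for pfaffians of arbitrary principal submatrices of a skew-symmetric matrix, and for minors of contiguous submatrices of a symmetric matrix. For minors the answer is, up to explicit exceptions, a condition on pairs that we call compatibility. For every compatible family in a generic or symmetric matrix and all sizes, we describe the minimal primes by means of submodular functions. Each of them has a Gr\"obner basis of minors and a vertex decomposable initial complex, defines a normal Cohen-Macaulay ring, and is obtained from an ideal of indeterminates by ascending G-biliaisons. The results hold over any field.
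\end{abstract}

\maketitle

\section*{Introduction}

Many determinantal ideals are specified by a list of submatrices of a matrix of indeterminates, together with a size of minors for each of them. When these minors are a Gr\"obner basis, questions on the ideal become questions on a simplicial complex. This happens for a single matrix \cite{St,HT} and for ladders \cite{Na,Co,Go}. Gorla, Migliore and Nagel \cite{GMN} used linkage to treat ladders with mixed sizes in generic, symmetric and skew-symmetric matrices, and proved that the initial complexes are vertex decomposable. They describe the mixed ladder determinantal ideals as the largest family known to them of ideals of minors in a ladder with the Gr\"obner property.

Other sufficient conditions are known. Corners of a generic matrix are treated in \cite{KM,KMY}, and corners of a symmetric matrix, together with symmetric ladders, in \cite{EFRW}. Building on Knutson's Frobenius splitting \cite{Kn09}, Seccia \cite{Se} treated strips of adjacent rows or columns, and raised the problem of finding the primary decomposition of the resulting ideals (see also \cite{MR}). Strips and corners are combined in \cite{PSY}. This case is closely related to positroid varieties \cite{KLS}. Mou and Song \cite{MS} consider general collections of blocks and give some sufficient conditions. For convex shapes, the $2$-minors were studied by Qureshi \cite{Qu}. For moon polyominoes, the relevant complexes were studied combinatorially by Rubey \cite{Ru} and by Serrano and Stump \cite{SS}, who proved their vertex decomposability.

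In this paper we determine how far the theorems of \cite{GMN} extend. Call a family of submatrices a \emph{Gr\"obner family} if, for every choice of sizes, its minors are a Gr\"obner basis for the diagonal term-orders (for pfaffians, the anti-diagonal ones). Roughly speaking, we call two submatrices \emph{compatible} if they are disjoint, or form a cross, or overlap with one lying northeast of the other. We prove the following.

\begin{enumerate}
\item A family of arbitrary submatrices of a generic matrix is a Gr\"obner family if and only if each pair is compatible or of one of three exceptional kinds. Failure is always detected by two submatrices and minors of size at most three (Theorem~\ref{class}). We also classify the Gr\"obner families of contiguous submatrices of a symmetric matrix (Theorem~\ref{contig}), and of arbitrary principal submatrices of a skew-symmetric matrix (Theorem~\ref{pfaff}).
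\item For a compatible family in a generic or symmetric matrix and any sizes, every minimal prime is generated by minors, whose sizes are given by a submodular function. Conversely, every submodular function gives a prime ideal. These primes are normal, have vertex decomposable initial complexes, and are obtained from ideals of indeterminates by ascending elementary G-biliaisons (Theorems~\ref{gb}, \ref{prime} and~\ref{decomp}).
\item For fixed $t\geq3$, the $t$-minors in a block pattern are a Gr\"obner basis for all sizes of the blocks if and only if the pattern avoids five small matrices. In that case they generate a prime ideal with all the properties in (2) (Theorem~\ref{shapes}).
\end{enumerate}

Generic and symmetric mixed ladder determinantal ideals are the instances of (2) in which the size depends only on the southeast corner of the submatrix (Corollary~\ref{ladders}). Three questions are left open. We do not decide the Gr\"obner property for one given choice of sizes. For non-contiguous submatrices of a symmetric matrix we only prove that compatibility is sufficient. Finally, we do not prove (2) for the exceptional families in (1).

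We remove one corner at a time, as in \cite{KMY,GMN,KR}. Since our ideals are usually not unmixed, we need a variant of the linkage criterion of \cite{GMN}, which is given in Section~\ref{link_sect}. Compatibility is introduced in Section~\ref{comp_sect}. In Section~\ref{gb_sect} we verify the criterion by comparing the components of a variety with the facets of its initial complex. For a generic matrix, the result of that section can also be deduced from \cite{Kn09,Se,PSY} and Buchberger's criterion. Our proof is independent of those papers and covers symmetric matrices. Section~\ref{prime_sect} is devoted to the minimal primes. Sections~\ref{class_sect} and~\ref{pfaff_sect} contain the classifications. There the exceptional families are handled by exchanging two adjacent indices, an idea that we adapt from the work of Poznanovi\'c and Yan on almost-moon polyominoes \cite{PY}. Ladders and other shapes are discussed in Section~\ref{shape_sect}.

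\section{Linkage and elimination}\label{link_sect}

We work over an arbitrary field $K$.

\begin{defn}
A pure simplicial complex $\Delta$ is {\bf vertex decomposable} if it is a simplex (possibly $\{\emptyset\}$), or if it has a vertex $x$ whose link and deletion are vertex decomposable and satisfy $\dim\Delta=\dim(\Delta-x)=\dim\lk_x(\Delta)+1$.

Let $I,C$ be homogeneous unmixed ideals of the same height. Then $I$ is obtained from $C$ by an {\bf elementary G-biliaison of height one} if $I/N\cong[C/N](-1)$ for some Cohen-Macaulay, generically Gorenstein ideal $N\subseteq I\cap C$ with $\hgt N=\hgt I-1$.
\end{defn}

Vertex decomposable complexes are Cohen-Macaulay, and cones over them are vertex decomposable. Part (1) of the next lemma is a variant of \cite[Lemma~1.12]{GMN} and of its reformulation in \cite{KR}. Part (2) is a special case of \cite[Theorem~2.1]{KMY}.

\begin{lemma}\label{link}
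Let $R=R'[x]$ be a standard graded polynomial ring with a term-order. Let $\G=\{n_j\}\cup\{xq_i+h_i\}$ be a set of homogeneous polynomials, where $n_j,q_i,h_i\in R'$ and $\ini(xq_i+h_i)=x\ini(q_i)$. Let $I=(\G)$, and let $N=(n_j)$ and $C=N+(q_i)$, as ideals of $R'$.
\begin{enumerate}
\item Assume that $I\cap R'=N$. Then there is an $R'$-linear map $\theta:C/N\to R'/N$ with $\theta(q_i)=h_i$, and $c\mapsto xc+\theta(c)$ induces an isomorphism $[CR/NR](-1)\cong I/NR$. If moreover $\{n_j\}$ and $\{n_j\}\cup\{q_i\}$ are Gr\"obner bases, then so is $\G$.
\item If $\G$ is a Gr\"obner basis, then so is $\{n_j\}\cup\{q_i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\sum a_iq_i\in N$ with $a_i\in R'$, then $\sum a_ih_i\in I\cap R'=N$. So $\theta$ is well defined. The $R$-linear extension of $c\mapsto xc+\theta(c)$ to $CR/NR=(C/N)[x]$ maps onto $I/NR$. It is injective because it preserves leading coefficients in $x$. The same argument applies to the initial terms of the elements of $\G$. Under the last assumption, the ideal that they generate therefore has the Hilbert function of $I$, and so equals $\ini(I)$.

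(2) Change the term-order by comparing degrees in $x$ first. The initial terms of $\G$ are unchanged, so $\G$ is still a Gr\"obner basis, as one sees from Hilbert functions. For $0\neq c\in C$ there is $h\in R'$ with $xc+h\in I$. Its initial term is $x\ini(c)$, so some $\ini(n_j)$ or $\ini(q_i)$ divides $\ini(c)$.
\end{proof}

\begin{rmks}\label{standard}
\begin{enumerate}
\item By Buchberger's criterion, a union of Gr\"obner bases is a Gr\"obner basis if the union of any two of them is.
\item If a set of minors of a generic matrix is a Gr\"obner basis, then so is the subset of those which lie in prescribed rows and columns. Indeed, the initial term of a minor determines its rows and columns. The same holds for pfaffians.
\item Two coprime polynomials whose initial terms have a common factor are not a Gr\"obner basis, for reasons of height.
\end{enumerate}
\end{rmks}

\section{Compatible submatrices}\label{comp_sect}

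In Sections~\ref{comp_sect}--\ref{prime_sect}, $X=(x_{ij})$ is an $n\times n$ matrix of indeterminates, either generic or symmetric. We fix a diagonal term-order, that is, one for which the initial term of each minor is the product of its diagonal entries.

\begin{notat}
A {\bf cell} is a position $c=(i,j)$ of $X$, and its {\bf level} is $i+j$. We put $c^*=c$ if $X$ is generic and $c^*=(j,i)$ if $X$ is symmetric. An object built from cells is {\bf stable} if it is preserved by $*$. Stable sets $Y$ of cells correspond to sets of indeterminates, and $K[Y]$ is the polynomial ring in these.

We write $(i,j)\prec(i',j')$ if $i<i'$ and $j<j'$. The words {\bf comparable} and {\bf chain} refer to this strict order. We write $(i,j)\sw(i',j')$ if $i\geq i'$ and $j\leq j'$. Thus $c,c'$ are not comparable exactly when $c\sw c'$ or $c'\sw c$. The cells of a chain have distinct levels, so they carry distinct indeterminates.

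A {\bf rectangle} is a set of cells $P=U\times V$, where $U$ and $V$ are arbitrary sets of indices. It is {\bf contiguous} if $U$ and $V$ are intervals of integers. If $P\neq\emptyset$, its {\bf first} cell is $(\min U,\min V)$ and its {\bf last} cell is $(\max U,\max V)$. For a set $F$ of cells, $\ell_F(P)$ is the largest cardinality of a chain in $F\cap P$.

Given two rectangles $P=U\times V$ and $P'=U'\times V'$ which meet, we put $U_0=U\cap U'$, $U_1=U\setminus U'$, $U_2=U'\setminus U$, and we define $V_0,V_1,V_2$ in the same way. We also put
$$P\vee P'=U_0\times(V\cup V'),\qquad P\wedge P'=(U\cup U')\times V_0.$$
\end{notat}

\begin{defn}\label{compat}
Two rectangles $P,P'$ are {\bf compatible} if they are disjoint or satisfy the following conditions.
\begin{itemize}
\item[(C1)] $U$ and $U'$ are intervals of the ordered set $U\cup U'$, and $V$ and $V'$ are intervals of $V\cup V'$.
\item[(C2)] Their first cells are not comparable, and neither are their last cells.
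\end{itemize}
A family of rectangles is {\bf compatible} if it is stable and any two of its members are compatible.
\end{defn}

If compatible rectangles $P,P'$ meet, we can number $U\cup U'$ and $V\cup V'$ by consecutive integers, so that $P$ and $P'$ become contiguous. We refer to this as {\bf local coordinates}. By (C2):
\begin{equation}\label{corners}
\begin{minipage}{0.82\textwidth}
$P\vee P'$ has the $\sw$-smaller of the two first cells and the $\sw$-larger of the two last cells, while $P\wedge P'$ has the other two.
\end{minipage}
\end{equation}
Two rectangles which meet are compatible in each of the following cases, where $U_1,U_2,V_1,V_2$ may be empty:
\begin{gather}
U'\text{ is an interval of }U\text{ and }V\text{ is an interval of }V';\label{cross}\\
U_1<U_0<U_2\text{ and }V_2<V_0<V_1.\label{overlap}
\end{gather}
Compatibility and the diagonals of minors are preserved by transposition. They are also preserved by {\bf rotation}, that is, by reversing the order of both rows and columns.

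\begin{defn}\label{system}
A {\bf system} is a finite stable set $\Sy$ of pairs $(P,r)$, where $P$ is a rectangle and $r\geq0$ is an integer. We let $\G(\Sy)$ consist of the $(r+1)$-minors of $P$ for all $(P,r)\in\Sy$, and we put $I(\Sy)=(\G(\Sy))$. The initial terms of these minors generate the Stanley-Reisner ideal of
$$\Delta(\Sy)=\{F\text{ stable}\mid \ell_F(P)\leq r\text{ for all }(P,r)\in\Sy\}.$$
A system is {\bf compatible} if its family of rectangles is. A compatible system is {\bf submodular} if, whenever $(P,r),(P',r')\in\Sy$ and $P$ meets $P'$, it contains pairs $(P\vee P',s)$ and $(P\wedge P',s')$ with $s+s'\leq r+r'$.
\end{defn}

A rectangle may occur in several pairs of a system. Empty rectangles impose no condition.

\begin{exs}
\begin{enumerate}
\item The strips of adjacent rows, the strips of adjacent columns, and the northeast and southwest corners of $X$ together form a compatible family.
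\item The rectangles $[1,6]\times[3,4]$, $[2,5]\times[2,5]$ and $[3,4]\times[1,6]$ form a compatible family, for $X$ generic or symmetric. The second one is neither a strip nor a corner.
\item Let $X$ be generic, $P=[1,2]\times[1,2]$ and $P'=[1,2]\times[2,3]$. The system $\{(P,1),(P',1)\}$ is compatible. It becomes submodular on adding $(P\vee P',s)$ and $(P\wedge P',s')$ with $(s,s')=(1,1)$ or $(2,0)$. These choices give the two minimal primes of the ideal of two adjacent $2$-minors.
\end{enumerate}
\end{exs}

\begin{lemma}\label{closure}
Let $\RR$ be a compatible family, and let $\overline\RR$ be its closure under forming $P\vee P'$ and $P\wedge P'$ for members $P,P'$ which meet. Then $\overline\RR$ is compatible and covers the same cells as $\RR$.
\end{lemma}

\begin{proof}
The closure is stable, and $P\vee P'$ and $P\wedge P'$ lie in $P\cup P'$. Transposition exchanges $\vee$ and $\wedge$. Hence it suffices to show that $P\vee P'$ is compatible with any rectangle $Q=U''\times V''$ which is compatible with $P$ and $P'$. We may assume that $U''$ meets $U_0$ and $V''$ meets $V$. Then $U_0$ and $U''$ are intervals of $U\cup U''$, which gives (C1) for the rows.

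If $V''$ meets $V'$, then $Q$ meets both $P$ and $P'$. So $V,V',V''$ are intervals of their union, and so is $V\cup V'$. Condition (C2) follows from (\ref{corners}).

Otherwise $V\cap V'$ and $V\cap V''$ are disjoint intervals of $V$. After a rotation, $V\cap V'<V\cap V''$. By (C1) we get $V'\setminus V<V<V''\setminus V$. Again $V\cup V'$ and $V''$ are intervals of their union. Since $\max V'<\max V$, the last cell of $P\vee P'$ is that of $P$. Since $\min V<\min V''$, condition (C2) for $P,Q$ gives $\min U''\leq\min U\leq\min U_0$. So the first cells of $P\vee P'$ and $Q$ are not comparable either.
\end{proof}

We need two well-known inequalities. For a set $F$ of cells and points $p\leq w$ of $\ZZ^2$, ordered componentwise, put
$$L(p,w)=\ell_F\big((p_1,w_1]\times(p_2,w_2]\big).$$

\begin{lemma}\label{ineq}
\begin{enumerate}
\item If $\rho(P)$ is the rank of the submatrix $P$ of a matrix over a field, then $\rho(P\vee P')+\rho(P\wedge P')\leq\rho(P)+\rho(P')$.
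\item If $p\sw p'$, $w\sw w'$ and $p,p'\leq w,w'$, then
$$L(p,w')+L(p',w)\leq L(p,w)+L(p',w').$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The number $\rho(U\times V)+n-|U|$ is the dimension of the span of the columns indexed by $V$ and of the unit vectors $e_i$ with $i\notin U$. The dimension of the span is a submodular function of a family of vectors.

(2) Consider lattice paths with steps $(1,0)$, $(0,1)$ and $(1,1)$, where a diagonal step must end in $F$. Then $L(p,w)$ is the largest number of diagonal steps in a path from $p$ to $w$. A path from $p$ to $w'$ and a path from $p'$ to $w$ have a lattice point in common. Exchange their tails at that point.
\end{proof}

\begin{notat}\label{trim}
Let $\Sy$ be a compatible system whose rectangles lie in a nonempty stable set $Y$. Choose $y\in Y$ of least level. Put $x=x_y$, $Y'=Y\setminus\{y,y^*\}$, $R=K[Y]$ and $R'=K[Y']$. If a rectangle $P$ of $\Sy$ contains $y$ or $y^*$, then this is its first cell. In that case its {\bf trimmings} are the rectangles $P^-$, $P^+$ and $P^\circ$ obtained by removing the first row, the first column, and both, respectively. Any other rectangle is its own trimming.

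For every $(P,r)\in\Sy$ such that $P$ contains $y$ or $y^*$, replace $(P,r)$ by $(P^-,r)$ and $(P^+,r)$. We call the resulting system $\Sd$. If $r\geq1$ for all these pairs, replacing each by $(P^\circ,r-1)$ gives a system $\Sl$.
\end{notat}

\begin{lemma}\label{trimlemma}
\begin{enumerate}
\item The trimmings form a compatible family in $Y'$.
\item Let $P,P'$ be rectangles of $\Sy$ which meet, with $y\in P$. Use local coordinates in which $y=(1,1)$. If $f$ is the first cell of a rectangle of $\Sd$ which comes from $P'$, then $f\sw(2,1)$ or $(1,2)\sw f$.
\item If $\Sy$ is submodular, then so are $\Sd$ and $\Sl$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P,P'$ be rectangles of $\Sy$ which meet, with first cells $f\sw f'$. Let $\tilde P,\tilde P'$ be nonempty trimmings, with first cells $\tilde f,\tilde f'$. In local coordinates for $P,P'$, trimming keeps rectangles contiguous and does not move last cells.

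Suppose that $f\neq f'$. If $f\in\{y,y^*\}$, then $f_2<f'_2$, since the level of $f$ is minimal. Likewise, if $f'\in\{y,y^*\}$, then $f'_1<f_1$. Hence in all cases
$$\tilde f'_1\leq f_1\leq\tilde f_1\quad\text{and}\quad\tilde f_2\leq f'_2\leq\tilde f'_2 .$$
If $f=f'\in\{y,y^*\}$, then $\tilde f$ and $\tilde f'$ are among $f+(1,0)\sw f+(1,1)\sw f+(0,1)$, and the middle one does not occur in $\Sd$. This proves (1) and (2).

It also shows that we may label the rectangles so that both $f\sw f'$ and $\tilde f\sw\tilde f'$. Suppose that $\tilde P$ meets $\tilde P'$. By (\ref{corners}), $\tilde P\vee\tilde P'$ is obtained from $P\vee P'$ in the same way as $\tilde P$ from $P$, and $\tilde P\wedge\tilde P'$ is obtained from $P\wedge P'$ in the same way as $\tilde P'$ from $P'$. So the two sides of $s+s'\leq r+r'$ are unchanged in $\Sd$, and they drop by the same amount in $\Sl$.
\end{proof}

\section{Gr\"obner bases of compatible systems}\label{gb_sect}

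We use Notation~\ref{trim}. The obstacle to applying Lemma~\ref{link} is a matrix in which $P^-$ and $P^+$ have rank $r$ while $P^\circ$ has rank $r-1$, for then $P$ has rank $r+1$ whatever the value of $x$. We first show that the combinatorial analogue of this situation does not occur in a facet.

\begin{lemma}\label{facet}
Let $F\subseteq Y'$ be a facet of $\Delta(\Sd)$, and let $P$ be a rectangle of $\Sy$ which contains $y$. Then $\ell_F(P^\circ)$ equals $\ell_F(P^-)$ or $\ell_F(P^+)$.
\end{lemma}

\begin{proof}
Number the rows and columns of $P$ by $1,2,\ldots$, and consider the points $p^-=(1,0)$, $p^\circ=(1,1)$ and $p^+=(0,1)$. Then $p^-\sw p^\circ\sw p^+$. For $w\in P$ put
$$\varepsilon^\pm(w)=L(p^\pm,w)-L(p^\circ,w)\in\{0,1\}.$$
If the lemma fails, both numbers are $1$ at the last cell of $P$. Choose $w=(k,l)\in P$ with $k+l$ minimal such that $\varepsilon^+(w)=\varepsilon^-(w)=1$. Then $k,l\geq2$. Put $w^\circ=(k-1,l-1)$. If $w$ were in $F$, we would have $L(p,w)=L(p,w^\circ)+1$ for each of the three points $p$, against the minimality of $w$. So $w\notin F$. We obtain a contradiction by showing that $F\cup\{w,w^*\}$ is a face.

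Let $w'=(k,l-1)$, so that $w'\sw w$. Lemma~\ref{ineq}(2) gives $\varepsilon^-(w')\geq\varepsilon^-(w)=1$. Hence $\varepsilon^+(w')=0$ by minimality, and
\begin{equation}\label{jump}
L(p^+,w')=L(p^\circ,w')\leq L(p^\circ,w)<L(p^+,w).
\end{equation}

A chain contains at most one of $w,w^*$. By stability, it suffices to consider a chain through $w$ in $(F\cup\{w\})\cap Q$, where $Q$ is a rectangle of $\Sd$. Use the local coordinates of Lemma~\ref{trimlemma}(2), and let $p+(1,1)$ be the first cell of $Q$. Then $p^+\sw p$ or $p\sw p^-$. The two cases differ by a transposition, so assume that $p^+\sw p$. By Lemma~\ref{ineq}(2) and (\ref{jump}),
$$L(p,w)-L(p,w')\geq L(p^+,w)-L(p^+,w')>0 .$$
Therefore $L(p,w)\geq L(p,w^\circ)+1$. So the part of our chain which ends at $w$ can be replaced by a chain of the same length in $F\cap Q$, all of whose cells are $\leq w$. Thus adding $w$ and $w^*$ to $F$ does not increase $\ell_F(Q)$.
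\end{proof}

For a prime ideal $\pp$, let $\rho_\pp(Q)$ be the rank of the submatrix $Q$ of $X$ over the residue field of $\pp$.

\begin{lemma}\label{component}
Let $\RR$ be a compatible family. Assume that $\G(\mathcal T)$ is a Gr\"obner basis for every system $\mathcal T$ with rectangles in $\RR$. If $\mathcal T$ is such a system and $\pp$ is a minimal prime of $I(\mathcal T)$, then $\Delta(\mathcal T)$ has a facet $F$ with $\ell_F(Q)=\rho_\pp(Q)$ for all $Q\in\RR$.
\end{lemma}

\begin{proof}
The ideal $J=I(\mathcal T)$ has a squarefree initial ideal, so it is radical. Choose $g_0\notin\pp$ with $g_0\pp\subseteq J$. For each $Q\in\RR$, choose a minor $\delta_Q\notin\pp$ of $Q$ of size $\rho_\pp(Q)$, the empty minor being $1$. Let $g$ be the normal form of $g_0\prod_Q\delta_Q$ modulo $J$. Then $g\neq0$ and $g\pp\subseteq J$. Let $F$ be a facet which contains the support of $\ini(g)$.

If $\ell_F(Q)>\rho_\pp(Q)$ for some $Q$, then some minor $\delta\in\pp$ has its diagonal in $F$. So $\delta g\in J$ has an initial term supported on $F$, which is impossible.

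Let $\mathcal T'=\{(Q,\ell_F(Q))\mid Q\in\RR\}$. Then $J\subseteq I(\mathcal T')$ and $F\in\Delta(\mathcal T')$. If $\ell_F(Q)<\rho_\pp(Q)$ for some $Q$, then $\delta_Q\in I(\mathcal T')$, hence $g\in I(\mathcal T')$. This is impossible, because $\G(\mathcal T')$ is a Gr\"obner basis and $\ini(g)$ is supported on $F$.
\end{proof}

\begin{thm}\label{gb}
Let $X$ be a generic or a symmetric matrix of indeterminates, and let $\Sy$ be a compatible system. Then $\G(\Sy)$ is a Gr\"obner basis of $I(\Sy)$ for every diagonal term-order. In particular, $I(\Sy)$ is radical. Moreover, in Notation~\ref{trim} one has $I(\Sy)\cap R'=I(\Sd)$.
\end{thm}

\begin{proof}
We use induction on $|Y|$, the case $Y=\emptyset$ being trivial. The generators $n_j$ which do not involve $x$ are the elements of $\G(\Sd)$. The others have the form $xq_i+h_i$, where the $q_i$ are the $r$-minors of $P^\circ$ for $(P,r)\in\Sy$ with $y\in P$. So $\{n_j\}\cup\{q_i\}$ contains $1$ or equals $\G(\Sd\cup\Sl)$. By Lemma~\ref{trimlemma}(1) and induction, this set and $\{n_j\}$ are Gr\"obner bases, and $N=I(\Sd)$ is radical. By Lemma~\ref{link}(1), it remains to show that $I(\Sy)\cap R'\subseteq\pp$ for every minimal prime $\pp$ of $N$. To do so, we find a value of $x$ in the residue field $\kappa$ of $\pp$ for which all the rank conditions of $\Sy$ hold.

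By stability, it is enough to consider the pairs $(P,r)$ with $y\in P$. Over $\kappa$, write the corresponding submatrix as
$$\begin{pmatrix}x&u\\ v&Z\end{pmatrix}.$$
Put $a=\rho_\pp(P^\circ)$ and $\rho_\pp(P^\pm)=a+\varepsilon^\pm$. Then $a+\varepsilon^\pm\leq r$. Lemma~\ref{component} applies to the family of all trimmings. Together with Lemma~\ref{facet}, it shows that $\varepsilon^+$ and $\varepsilon^-$ are not both $1$. If exactly one of them is $1$, then the matrix has rank $a+1\leq r$ for every value of $x$. If both are $0$, then $u=\alpha Z$ and $v=Z\beta$ for some vectors $\alpha,\beta$. In this case the matrix has rank $a\leq r$ for $x=\alpha v=u\beta$.

We must check that two rectangles $P,P'$ of the last kind require the same value of $x$. They have the same first cell, so by (C1) their sets of rows are nested, and so are their sets of columns. By (C2) we may assume that $U\subseteq U'$ and $V'\subseteq V$. Use primes for the data of $P'$, and let $Z_0$ be the common submatrix of $Z$ and $Z'$. Then $v=Z_0\beta'$ and $u'=\alpha Z_0$. Hence $\alpha v=\alpha Z_0\beta'=u'\beta'$.
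\end{proof}

\section{Submodular systems and minimal primes}\label{prime_sect}

We now show that submodularity is what makes the ideal prime. In the following proof, normality is propagated from the link and the deletion, as in \cite{Kn08}.

\begin{thm}\label{prime}
Let $X$ be a generic or a symmetric matrix of indeterminates, and let $\Sy$ be a submodular system. Then:
\begin{enumerate}
\item $K[X]/I(\Sy)$ is a normal Cohen-Macaulay domain.
\item The initial complex $\Delta(\Sy)$ is pure and vertex decomposable.
\item $I(\Sy)$ is obtained from an ideal generated by indeterminates by finitely many elementary G-biliaisons of height one.
\end{enumerate}
\end{thm}

\begin{proof}
We use Notation~\ref{trim} and work in $R=K[Y]$, by induction on $|Y|$. The case $Y=\emptyset$ is trivial. Put $I=I(\Sy)$ and $N=I(\Sd)=I\cap R'$. By Lemma~\ref{trimlemma}(3), the theorem holds for $N$. If $x\in I$, then $I=NR+xR$ and we are done. So let $x\notin I$. Then $\Sl$ is defined, and the theorem holds for $C=I(\Sl)$. By Laplace expansion $N\subseteq C$, so $C$ is the ideal of Lemma~\ref{link}. If $C=N$, then $I=NR$ and we are done again.

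We may therefore assume that $\cc=C/N$ is a nonzero prime of the normal domain $A=R'/N$. The map $\theta:\cc\to A$ of Lemma~\ref{link} is multiplication by an element $-\varphi$ of the field of fractions of $A$. Thus
$$I/NR=(x-\varphi)\,\cc A[x].$$

\emph{Case 1: $\varphi\notin A$.} We have $\varphi\in A_\qq$ for every prime $\qq\not\supseteq\cc$. As $A$ is normal, it follows that $\hgt\cc=1$ and $\varphi\notin A_\cc$. Let $g\in A[x]$ be a nonzero polynomial with $g(\varphi)=0$, and let $ax^d$ be its leading term. Since $\varphi$ is not integral over $A_\cc$, we have $a\in\cc$. Subtracting $ax^{d-1}(x-\varphi)$ and using induction on $d$, we get $g\in I/NR$. Hence $B=R/I\cong A[\varphi]$ is a domain, and $\dim B=\dim A$.

So $\hgt I=\hgt C=\hgt N+1$, and the isomorphism of Lemma~\ref{link} is an elementary G-biliaison on the Cohen-Macaulay prime $NR$. This gives (3). The deletion and the link of $x$ in $\Delta(\Sy)$ are $\Delta(\Sd)$ and $\Delta(\Sl)$. Their dimensions differ by one, which gives (2). In particular, $B$ is Cohen-Macaulay.

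For normality, let $\pp$ be a prime of height one of $B$, and let $\qq=\pp\cap A$. If $\cc\not\subseteq\qq$, then $B_\pp=A_\qq$ is normal. Otherwise $\qq$ contains both $\cc$ and $\varphi\cc$. Then $B/\qq B=(A/\qq)[x]$, so $\pp=\qq B$ and $\hgt\qq=2$. Let $\kappa$ be the residue field of $A_\qq$ and $T$ its cotangent space. Since $A/\cc$ is normal, the image of $\cc$ spans a hyperplane of $T$. Choose $c_1,\ldots,c_e\in\cc$ whose classes are a basis of it. The cotangent space of $B_\pp$ is a quotient of $T\otimes_\kappa\kappa(x)$ in which the vectors $x\overline{c_i}-\overline{\varphi c_i}$ vanish. These vectors are linearly independent over $\kappa(x)$, because their leading coefficients are. Hence $B_\pp$ is regular, and $B$ is normal by Serre's criterion.

\emph{Case 2: $\varphi\in A$.} We show that this does not occur. Grade $R$ by $\deg x_{ij}=e_i+e_{n+j}\in\ZZ^{2n}$ if $X$ is generic, and by $\deg x_{ij}=e_i+e_j\in\ZZ^n$ if $X$ is symmetric. Then $\varphi$ is homogeneous of the same degree as $x$. No monomial of $R'$ has this degree, so $\varphi=0$. Therefore
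$$I=NR+xCR=(NR+xR)\cap CR$$
has exactly two minimal primes, one of which contains $x$.

Let $z\in Y$ be a cell of greatest level. We have $x_z\neq x$, since otherwise all the rectangles would have at most one cell and $I$ would be prime. After a rotation, everything proved so far applies to $z$ in place of $y$. As $I$ is not prime, we are in Case 2 for $z$ as well. So $x_z\notin I$, and $x_z$ lies in a minimal prime of $I$. Since $x_z\notin N$, this prime is $CR$. Hence $xx_z\in I$.

By Theorem~\ref{gb}, there are $(P,1)\in\Sy$ and cells $c\prec c'$ of $P$ with $x_cx_{c'}=xx_z$. Let $d,d'$ be the other two cells of the corresponding $2$-minor. Their levels exceed that of $c$, so $x_dx_{d'}\in I\cap R'=N$. As $N$ is prime, we may assume that $x_d\in I$. Then $d\in Q$ for some $(Q,0)\in\Sy$. Now $P\vee Q$ contains the row of $P$ through $d$, and $P\wedge Q$ contains the column of $P$ through $d$. So each of them contains $c$ or $c'$. By submodularity, one of them occurs in $\Sy$ with the bound $0$. Hence $x\in I$ or $x_z\in I$, a contradiction.
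\end{proof}

Let $\RR$ be a compatible family. We call a stable function $\rho:\overline\RR\to\NN=\{0,1,\ldots\}$ {\bf submodular} if it satisfies the inequality of Lemma~\ref{ineq}(1) whenever $P$ meets $P'$. By Lemma~\ref{closure}, its graph is then a submodular system, whose ideal we denote by $I(\rho)$.

\begin{thm}\label{decomp}
Let $\Sy$ be a compatible system with family of rectangles $\RR$. Then
$$I(\Sy)=\bigcap_\rho I(\rho),$$
where $\rho$ runs over the submodular functions on $\overline\RR$ such that $\rho(P)\leq r$ for all $(P,r)\in\Sy$. The minimal primes of $I(\Sy)$ are the minimal ideals among these $I(\rho)$. In particular, each of them has a Gr\"obner basis of minors and the properties listed in Theorem~\ref{prime}, and $I(\Sy)$ is prime if and only if it is the ideal of a submodular system.
\end{thm}

\begin{proof}
Each $I(\rho)$ contains $I(\Sy)$, and it is prime by Theorem~\ref{prime}. If $\pp$ is a minimal prime of $I(\Sy)$, then $\rho_\pp$ is submodular by Lemma~\ref{ineq}(1), and $I(\Sy)\subseteq I(\rho_\pp)\subseteq\pp$. Hence $\pp=I(\rho_\pp)$. Finally, $I(\Sy)$ is radical by Theorem~\ref{gb}.
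\end{proof}

\section{Minors of arbitrary submatrices}\label{class_sect}

\begin{defn}
Rectangles $P_1,\ldots,P_s$ form a {\bf Gr\"obner family} if, for all positive integers $t_1,\ldots,t_s$, the union of the sets of $t_k$-minors of $P_k$ is a Gr\"obner basis for a diagonal term-order.
\end{defn}

By comparing Hilbert functions, one sees that the choice of the diagonal term-order is immaterial. A rectangle contributes nothing when $t_k$ is large. So by Theorem~\ref{gb} and Remarks~\ref{standard}(1), a family in a generic matrix is a Gr\"obner family if and only if all its pairs are.

\begin{lemma}\label{exchange}
Let $T$ be a finite totally ordered set and $r$ an integer. Let $u,d:T\to\NN$ be weakly increasing and weakly decreasing, respectively. Call a pair $(\alpha,\beta)$ of multisets on $T$ {\bf short} if
\begin{itemize}
\item $u(i)+d(i)+1\leq r$ for all $i$ in $\alpha$ or $\beta$, and
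\item $u(i)+d(i')+2\leq r$ for all $i\in\alpha$ and $i'\in\beta$ with $i<i'$.
\end{itemize}
Let $\iota$ be the involution of $T$ which reverses each maximal interval on which $(u,d)$ is constant. Then $(\alpha,\beta)$ is short if and only if $(\iota\beta,\iota\alpha)$ is.
\end{lemma}

\begin{proof}
The first condition is invariant under $\iota$. When it holds, the second one fails for $i<i'$ exactly when $i$ and $i'$ lie in the same maximal interval and $u+d=r-1$ on it.
\end{proof}

\begin{thm}\label{class}
Let $X$ be generic. For a family of arbitrary rectangles, the following are equivalent.
\begin{enumerate}
\item It is a Gr\"obner family.
\item For any two members $P,P'$ and all $t,t'\leq3$, the $t$-minors of $P$ and the $t'$-minors of $P'$ together are a Gr\"obner basis.
\item Any two members $P,P'$ satisfy one of the following conditions, up to transposing and exchanging them.
\begin{itemize}
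\item[(a)] They are compatible.
\item[(b)] $U'$ is an interval of $U$ and $V\subseteq V'$. Moreover, $|U'|\leq2$ or at most one element of $V'\setminus V$ lies between two elements of $V$.
\item[(c)] $P'$ has only one column, and no cell of $U_1\times V_1$ is comparable with a cell of $P\cap P'$.
\item[(d)] $P\cap P'$ is a single cell, comparable with no cell of $P\cup P'$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). In the rest of the proof $P$ meets $P'$, we let $I$ be the ideal of the $t$-minors of $P$ and the $t'$-minors of $P'$, and $M$ is the ideal of their diagonals.

\smallskip
$(2)\Rightarrow(3)$. In each of the next four configurations we exhibit a nonzero element of $I$ with no term in $M$. So (2) excludes them, as well as their images under transposition, rotation, and exchange of $P$ and $P'$. We number the rows and columns involved by $1,2,\ldots$, in increasing order.

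\begin{itemize}
\item[(O1)] A cell of $U_1\times V_1$ is comparable with a cell of $P\cap P'$. Take $(t,t')=(2,1)$ and $x_{12}x_{21}$.
\item[(O2)] The rows $1,2,3$ lie in $U_1,U_2,U_0$, and the columns $1,2$ lie in $V_0$. Take $(t,t')=(2,2)$ and $x_{31}(x_{11}x_{22}-x_{12}x_{21})$.
\item[(O3)] The rows $1,2,3$ lie in $U_0,U_1,U_0$, and the columns $1,2,3$ lie in $V_0,V_2,V_0$. Take $(t,t')=(2,2)$ and $x_{12}x_{23}x_{31}-x_{13}x_{21}x_{32}$, which equals
$$x_{32}(x_{11}x_{23}-x_{13}x_{21})-x_{23}(x_{11}x_{32}-x_{12}x_{31}).$$
\item[(O4)] The rows $1,2,3$ lie in $U_0$, and the columns $1,2,3,4$ lie in $V_0,V_2,V_2,V_0$. Take $(t,t')=(2,3)$. Put $\delta_{ik}=x_{i2}x_{k3}-x_{i3}x_{k2}$, and let $D$ be the minor on the columns $2,3,4$. Then $x_{21}D-\delta_{12}(x_{21}x_{34}-x_{24}x_{31})$ equals
$$x_{24}x_{31}\delta_{12}-x_{21}x_{24}\delta_{13}+x_{14}x_{21}\delta_{23}.$$
No term contains a chain of two cells in the columns $1,4$. A chain of three cells would involve $x_{11}$ or $x_{34}$.
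\end{itemize}

Suppose first that $U_1$ and $V_1$ are both nonempty. By (O1), after a rotation we have $U_1<U_0$ and $V_0<V_1$. If (\ref{overlap}) holds, we are in case (a). Otherwise, after a transposition followed by a rotation if necessary, some element of $U_2$ is smaller than some element of $U_0$. Then $|V_0|=1$ by (O2). If $V_2=\emptyset$, we are in case (c). If $V_2\neq\emptyset$, then (O1) for $P'$ gives $U_2<U_0$ and $V_0<V_2$. The transpose of (O2) now gives $|U_0|=1$, and we are in case (d). The same argument applies if $U_2$ and $V_2$ are both nonempty.

Suppose next that $V=V'$ and that $U_1,U_2$ are nonempty. If $|V|=1$, we are in case (c). Otherwise (O2) shows that (\ref{overlap}) holds up to exchanging $P$ and $P'$. The transposed situation is analogous.

In all the remaining cases we may assume that $U'\subseteq U$ and $V\subseteq V'$. By (O3), $U'$ is an interval of $U$ or $V$ is an interval of $V'$. After transposing and exchanging, we may assume the former. Then (b) holds by (O4).

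\smallskip
$(3)\Rightarrow(1)$. It suffices to treat a pair. Case (a) is Theorem~\ref{gb}. In case (d), the diagonals of a minor of $P$ and of a different minor of $P'$ are coprime. In case (c) only $t'=1$ matters, and we may replace $P'$ by $P\cap P'$. If $U_1$ or $V_1$ is empty, then $P'$ consists of whole columns or rows of $P$. Then $I$ is generated by the entries of $P'$ and by the $t$-minors of the disjoint rectangle $P\setminus P'$. Otherwise (\ref{overlap}) holds after a rotation.

Consider case (b), and suppose that exactly one element $s$ of $V'\setminus V$ lies between two elements of $V$. (If there is none, we have (\ref{cross}).) Let $j\in V$ be its successor in $V'$. Exchanging the positions of $s$ and $j$ in the order of the columns does not change $I$. We claim that it does not change the Hilbert function of $M$. After finitely many such exchanges we reach (\ref{cross}), so the claim shows that $M$ and $I$ have the same Hilbert function, as required.

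Write a monomial as $m\prod_{i\in\alpha}x_{is}\prod_{i\in\beta}x_{ij}$, where $\alpha,\beta$ are multisets on $U'$ and the support $F$ of $m$ avoids $U'\times\{s,j\}$. For $i\in U'$, let $u(i)$ be the largest cardinality of a chain in $F\cap P$ strictly above row $i$ and to the left of both $s$ and $j$. Let $d(i)$ be the analogous number strictly below row $i$ and to the right of both. Define $u',d'$ in the same way for $P'$. The monomial lies outside $M$ if and only if
\begin{itemize}
\item $m\notin M$,
\item $u(i)+d(i)+1<t$ for all $i\in\beta$, and
\item $(\alpha,\beta)$ is short for $u',d'$ and $r=t'-1$.
\end{itemize}
After the exchange, the only difference is that $(\beta,\alpha)$ has to be short. For $i<i'$, Lemma~\ref{ineq}(2) gives
$$0\leq u(i')-u(i)\leq u'(i')-u'(i),$$
and by rotation $0\leq d(i)-d(i')\leq d'(i)-d'(i')$. So the involution $\iota$ attached to $(u',d')$ preserves $u$ and $d$. By Lemma~\ref{exchange}, $(m,\alpha,\beta)\mapsto(m,\iota\alpha,\iota\beta)$ is a degree-preserving bijection between the monomials outside $M$ before and after the exchange. This proves the claim.

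Finally, let $|U'|\leq2$ in case (b). If the diagonal of a minor of $P'$ meets $P$, then the minor lies in $U'\times(V\cup\{s\})$ for some $s\in V'$. By what we just proved, its S-polynomial with any $t$-minor of $P$ reduces to zero. So Buchberger's criterion applies.
\end{proof}

For contiguous rectangles there are no exceptions, and symmetric matrices can be included.

\begin{thm}\label{contig}
Let $X$ be generic or symmetric. Contiguous rectangles $P_1,\ldots,P_s$ form a Gr\"obner family if and only if $\{P_1,P_1^*,\ldots,P_s,P_s^*\}$ is compatible.
\end{thm}

\begin{proof}
Sufficiency is Theorem~\ref{gb}. Conversely, let $P,P'$ be incompatible members of the enlarged family. After a rotation, the first cell of $P$ is $\prec$ the first cell $(i,j)$ of $P'$. In particular $P'\neq P^*$. Since $P$ meets $P'$, it contains $[i-1,i]\times[j-1,j]$. So $x_{i-1,j}x_{i,j-1}$ lies in the ideal of the $2$-minors of $P$ and the entries of $P'$. Both factors have level $i+j-1$. Hence this monomial is not divisible by an entry of $P'$, nor by the diagonal of a $2$-minor.
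\end{proof}

\section{Pfaffians of arbitrary principal submatrices}\label{pfaff_sect}

In this section $X$ is skew-symmetric and the term-order is anti-diagonal. We regard $x_{ij}$ as an edge $\{i,j\}$. The initial term of the pfaffian on $i_1<\cdots<i_{2t}$ is the {\bf nest} $x_{i_1i_{2t}}x_{i_2i_{2t-1}}\cdots x_{i_ti_{t+1}}$. Sets of indices $A_1,\ldots,A_s$ form a {\bf Gr\"obner family} if, for all positive $t_1,\ldots,t_s$, the union of the sets of $2t_k$-pfaffians with indices in $A_k$ is a Gr\"obner basis.

\begin{notat}
The {\bf word} of a pair of sets $A,B$ is obtained by listing $A\cup B$ in increasing order and writing $a$, $b$, $c$ for the elements of $A\setminus B$, $B\setminus A$, $A\cap B$, respectively. Subwords need not be consecutive, and exponents may be zero.
\end{notat}

We use the following case of \cite[Theorem~3.7]{GMN}: a single set, or a pair with word $a^kc^lb^m$, is a Gr\"obner family. These are the ladders with at most two upper corners.

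\begin{thm}\label{pfaff}
For a family of arbitrary sets of indices, the following are equivalent.
\begin{enumerate}
\item It is a Gr\"obner family.
\item For any two members $A,B$ and all $t,t'\leq2$, the $2t$-pfaffians of $A$ and the $2t'$-pfaffians of $B$ together are a Gr\"obner basis.
\item For any two members $A,B$, one of the following holds.
\begin{itemize}
\item[(a)] $|A\cap B|\leq2$, and none of $caac$, $acca$, $cbbc$, $bccb$ is a subword.
\item[(b)] Up to reversal and exchange of $a$ and $b$, the word has one of the forms
$$a^kc^lb^m,\qquad a^kcac^lb^m,\qquad ccac^lb^m,\qquad c^kac^l.$$
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2).

$(2)\Rightarrow(3)$. If the indices $i<j<k<l$ give the subword $caac$ or $acca$, take $(t,t')=(2,1)$. The ideal contains $x_{ik}x_{jl}-x_{ij}x_{kl}$, and neither term is divisible by the initial term of a generator. So the four subwords in (a) do not occur, and we may assume that $|A\cap B|\geq3$.

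Let $i<j<k$ lie in $A\cap B$, and let $p\in A\setminus B$ and $q\in B\setminus A$. Then $p$ and $q$ cannot be both smaller than $i$, both between $i$ and $k$, or both larger than $k$. Otherwise the pfaffians on $\{p,i,j,k\}$ and $\{q,i,j,k\}$ would have initial terms with a common factor. For $t=t'=2$ they are the only generators on these five indices, against Remarks~\ref{standard}(2) and (3).

Divide the word into the part before the first $c$, the part after the last $c$, and the middle part. No part contains both $a$ and $b$. Neither letter occurs in both outer parts, or twice in the middle part. If the middle part contains only $c$'s, the word has the first form. Otherwise we may assume that it contains one $a$, preceded by exactly $g\geq1$ letters $c$. An $a$ in the left part forces $g=1$. If $b$ occurs, we may assume that it occurs in the right part. Taking for $i,j,k$ the first three $c$'s we get $g\leq2$, and the word has the second or third form. If $b$ does not occur, the word has the second or fourth form, up to reversal.

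$(3)\Rightarrow(1)$. By Remarks~\ref{standard}(1) it suffices to treat a pair, with sizes $2t$ and $2t'$. In case (a), the two submatrices share at most one indeterminate, and it lies in no nest of two edges of $A$ or of $B$. So distinct generators from the two sets have coprime initial terms. For the word $c^kac^l$, the ideal of $A$ contains that of $B$ if $t\leq t'$. If $t>t'$, the reverse inclusion follows by expanding along the extra index. In both cases the generators of the larger ideal are a Gr\"obner basis of the sum.

For the second and third forms, let $s$ be the index of the last $a$, and let $p$ be the index of the $c$ which precedes it. Exchanging the positions of $p$ and $s$ turns the third form into the second, and the second into the first. As in the proof of Theorem~\ref{class}, it suffices to show that this exchange preserves the Hilbert function of the ideal $M$ generated by the nests.

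Let $T^-$ and $T^+$ be the sets of elements of $A$ which are smaller, respectively larger, than both $p$ and $s$. Write a monomial as $\mu\mu^-\mu^+$, where $\mu^\pm$ collects the edges from $\{p,s\}$ to $T^\pm$. Whether $\mu\in M$ does not depend on the order of $p$ and $s$. Fix $\mu\notin M$. No nest contains both an edge of $\mu^-$ and an edge of $\mu^+$, so these factors can be treated separately.

For $j\in T^+$, let $u(j)$ be the size of a largest nest of $\mu$ in $A$ strictly inside $\{p,j\}$, and let $d(j)$ be the size of a largest one strictly outside it. One gets the same numbers for $\{s,j\}$. Let $\alpha$ and $\beta$ record the other endpoints of the edges of $\mu^+$ at $s$ and at $p$, respectively. The condition that $A$ imposes on $\mu^+$ is that $(\alpha,\beta)$ be short for $r=t-1$. After the exchange, it is that $(\beta,\alpha)$ be short. By Lemma~\ref{exchange}, applying $\iota$ to the endpoints in $T^+$ turns one condition into the other. The same holds for $T^-$, with the roles of inside and outside interchanged.

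It remains to see that these involutions preserve the condition imposed by $B$, which only involves the edges at $p$. For $T^-$ this is clear, since $T^-$ is disjoint from $B$ (second form) or has one element (third form). Let $j\in T^+$. A largest nest of $\mu$ in $B$ inside $\{p,j\}$ has size $u(j)$. A largest one outside $\{p,j\}$ has size $0$ for the second form. For the third form it has size $\max\{d(j),e\}$, where $e=1$ if $\mu$ has an edge from the first index to $B\setminus A$, and $e=0$ otherwise. All these numbers are preserved by $\iota$.
\end{proof}

\section{Ladders, convex shapes and block patterns}\label{shape_sect}

Let $X$ again be generic or symmetric. Up to reversing the columns in the generic case, the ladders of \cite[Sections~4 and~5]{GMN} are stable sets $\mathcal L$ of cells such that $c\leq e\leq d$ and $c,d\in\mathcal L$ imply $e\in\mathcal L$. We first recover the Gr\"obner basis and vertex decomposability assertions of \cite[Theorems~4.7, 5.5 and~5.7]{GMN}. No earlier result on primality is needed.

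\begin{cor}\label{ladders}
Let $\mathcal L$ be a ladder, and let $d_1,\ldots,d_s\in\mathcal L$ be cells with $d_k+(1,1)\notin\mathcal L$. For any $t_1,\ldots,t_s\geq1$, the $t_k$-minors contained in $\{c\in\mathcal L\mid c\leq d_k\}$, for $k=1,\ldots,s$, are the generators $\G(\Sy)$ of a submodular system $\Sy$.
\end{cor}

\begin{proof}
Adding the cells $d_k^*$, we may assume that the data are stable. Let $\Sy$ consist of the pairs $(P,t_k-1)$, where $P\subseteq\mathcal L$ is contiguous, its last cell is $d_k$, and its first cell $c$ satisfies $c-(1,1)\notin\mathcal L$. Each of the given minors lies in such a rectangle. No two of the first cells are comparable, nor are two of the last cells. So $\Sy$ is compatible, and by (\ref{corners}) it is submodular.
\end{proof}

We identify a set $Y$ of cells with its $0/1$ matrix, and let $I_t(Y)$ be the ideal of the $t$-minors contained in $Y$. We call $Y$ {\bf straight} if it has no submatrix, contiguous or not, equal to one of
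$$\begin{pmatrix}1&0&1\\1&1&1\end{pmatrix},\quad
\begin{pmatrix}1&1&1\\1&0&1\end{pmatrix},\quad
\begin{pmatrix}1&1\\0&1\\1&1\end{pmatrix},\quad
\begin{pmatrix}1&1\\1&0\\1&1\end{pmatrix},\quad
\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix}.$$
An {\bf inflation} of a $0/1$ matrix is obtained by replacing each row and each column by a positive number of adjacent copies of it.

\begin{thm}\label{shapes}
\begin{enumerate}
\item Let $X$ be generic or symmetric, let $Y$ be stable and straight, and let $t\geq1$. Then the $t$-minors in $Y$ are a diagonal Gr\"obner basis, and $I_t(Y)$ has the properties listed in Theorem~\ref{prime}.
\item Let $t\geq3$ and let $E$ be a $0/1$ matrix. The $t$-minors in every inflation of $E$, placed in a generic matrix, are a diagonal Gr\"obner basis if and only if $E$ is straight.
\end{enumerate}
\end{thm}

\begin{proof}
(1) It suffices to show that the family $\RR$ of the maximal rectangles in $Y$ is compatible. Indeed, the constant function $t-1$ on $\overline\RR$ is then submodular, and its minors are the $t$-minors in $Y$.

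Let $P,P'\in\RR$ meet. By maximality, for each $i_1\in U_1$ there is $j_2\in V_2$ with $(i_1,j_2)\notin Y$, and for each $j_2\in V_2$ there is such an $i_1$. The same holds for $U_2$ and $V_1$. Since the first four matrices do not occur, $U_0$ is an interval of $U$ and of $U'$, and $V_0$ is an interval of $V$ and of $V'$. If one of $U_1,U_2,V_1,V_2$ is empty, then (\ref{cross}) holds up to exchanging $P$ and $P'$.

Otherwise choose cells $(i_1,j_2)\in U_1\times V_2$ and $(i_2,j_1)\in U_2\times V_1$ outside $Y$, and a cell $(i,j)\in P\cap P'$. The $3\times3$ submatrix on these rows and columns has exactly two zeros. Since $Y$ is straight, they are not in the middle row or column, and they do not occupy the northeast and southwest corners. So either $i_1<i<i_2$ and $j_2<j<j_1$, or all these inequalities are reversed. We may prescribe $i_1,i,i_2$ arbitrarily, and likewise $j_1,j,j_2$. Hence (\ref{overlap}) holds up to exchanging $P$ and $P'$.

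(2) In each of the five matrices, adjacent rows are different and so are adjacent columns. Hence inflations of a straight matrix are straight, and (1) applies. For the converse, by Remarks~\ref{standard}(2) and symmetry, we may assume that $E$ is the first or the fifth matrix.

Inflate the fifth with blocks of sizes $t-1,1,t-1$ in both directions. There are exactly two $t$-minors, and their diagonals meet. So Remarks~\ref{standard}(3) applies.

Inflate the first with row blocks of sizes $1,t$ and column blocks of sizes $2,2,t-2$. There are two maximal rectangles, with the same last cell. Suppose that the $t$-minors are a Gr\"obner basis. If $t>3$, apply Lemma~\ref{link}(2) to the last cell and discard the redundant generators. This gives the same statement for $t-1$. So we may assume that $t=3$, and the rectangles are $[1,4]\times\{1,2,5\}$ and $[2,4]\times[1,5]$. Now apply Lemma~\ref{link}(2) to $x_{11}$. It shows that the $2$-minors of $[2,4]\times\{2,5\}$ and the $3$-minors of $[2,4]\times[1,5]$ are a Gr\"obner basis. This contradicts (O4).
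\end{proof}

Call $Y$ {\bf convex} if each of its rows and columns is an interval. Abbas and Stewart \cite{AS} proved that every connected biconvex graph has a biconvex straight ordering. In our terms, after reversing the columns, this says the following. If $Y$ is convex and its bipartite graph is connected, then its rows and columns can be permuted so that it remains convex and has no $2\times2$ identity submatrix.

\begin{cor}
Let $Y$ be a convex set of cells of a generic matrix. After a permutation of the rows and columns, the conclusions of Theorem~\ref{shapes}(1) hold for all $t$. In particular, $K[Y]/I_t(Y)$ is a normal Cohen-Macaulay domain.
\end{cor}

\begin{proof}
The five matrices have connected bipartite graphs, so we may reorder each connected component separately. A convex set contains none of the first four, and the fifth has a $2\times2$ identity submatrix.
\end{proof}

Theorem~\ref{shapes} is not limited to convex sets. For instance, it applies to all the inflations of any $0/1$ matrix which has no $2\times2$ submatrix of ones.

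\end{document}
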